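\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Steady vortex rings with general vorticity function]
{Existence of steady vortex rings with general vorticity function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 76B47, 35J20, 35J61}
\keywords{Euler equations, vortex ring, vortex pair, mountain pass theorem,
Pohozaev identity}

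\begin{document}

\begin{abstract}
We determine for which data the incompressible Euler equations have a steady
vortex ring with prescribed vorticity function $f$, speed $W>0$ and flux
constant $k\geq0$. For every measurable $f$ of polynomial growth, with no
condition on its sign or monotonicity, a ring exists if and only if
$W^2<2\sup_{s>0}\int_0^sf$. The same criterion holds for planar vortex pairs
and in all higher dimensions. We also obtain rings with swirl for every speed
and flux, under a condition on the swirl function whose exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

The subject of this paper is the solvability of
\begin{equation}\label{eq:1}
 \left\{\begin{aligned}
  &-\cL\psi=f(\Psi)+\frac{g(\Psi)}{y}\quad\text{in }
    \Pi:=\{(y,z)\mid y>0,\ z\in\R\},\\
  &\Psi:=\psi-Wy-k,\qquad \psi\in E,
 \end{aligned}\right.
\end{equation}
where $W>0$ and $k\geq0$ are given, and the functions $f,g$ vanish on
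$(-\infty,0]$. For an integer $N\geq2$, the operator is
\[
 \cL\psi:=\psi_{yy}+a(y)\psi_{zz},\qquad a(y):=((N-1)y)^{-m},\qquad
 m:=\frac{2(N-2)}{N-1}\in[0,2).
\]
The Hilbert space $E$, with scalar product $\la\cdot,\cdot\ra$, is the
completion of $C_0^\infty(\Pi)$ in the norm
\[
 \|\psi\|^2:=Y(\psi)+Z(\psi),\qquad Y(\psi):=\int_\Pi\psi_y^2,\qquad
 Z(\psi):=\int_\Pi a\psi_z^2.
\]
Integrals over subsets of $\Pi$ are taken with respect to $\rd y\rd z$. We put
$F(s):=\int_0^sf$ and $G(s):=\int_0^sg$, and we take $g\equiv0$ unless $N=3$.

Problem \eqref{eq:1} describes an axisymmetric vortex which moves with speed
$W$, without change of shape, through an ideal fluid filling $\R^N$. Let $r$
be the distance to the $z$-axis and $y=r^{N-1}/(N-1)$. If $g=\Gamma\Gamma'/2$
with $\Gamma(0)=0$, then
\[
 U=r^{2-N}(\Psi_r\mathbf e_z-\Psi_z\mathbf e_r)
   +r^{-1}\Gamma(\Psi)\mathbf e_\theta,\qquad P=-F(\Psi)-\tfrac12|U|^2
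\]
are the velocity and the pressure of a steady Euler flow in the frame of the
vortex. Its vorticity is confined to the \emph{core}
\[
 \Omega=\Omega(\psi):=\{(y,z)\in\Pi\mid\Psi(y,z)>0\}.
\]
One calls $f$ the vorticity function, $\Gamma$ the swirl function and $k$ the
flux constant. The flow is a vortex pair when $N=2$ and a vortex ring when
$N=3$. In the latter case \eqref{eq:1} takes the familiar form
$-\psi_{rr}+r^{-1}\psi_r-\psi_{zz}=r^2f(\Psi)+\Gamma\Gamma'(\Psi)$.
See \cite{FB,A} for the derivation.

Classical examples such as Hill's vortex have a discontinuous $f$, and the
Euler equations do not involve the values of $f$ on the set where
$\nabla\Psi=0$. We therefore call $\psi\in E$ a \emph{weak solution} of
\eqref{eq:1} if
\begin{equation}\label{eq:2}
 \la\psi,\varphi\ra=\int_\Pi\zeta\varphi\quad\text{for all }\varphi\in E,
 \qquad
 \zeta:=\Big(f(\Psi)+\frac{g(\Psi)}y\Big)\one_{\{\nabla\Psi\neq0\}}.
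\end{equation}
Under the hypotheses below, a solution in the usual sense (that is, without
the factor $\one_{\{\nabla\Psi\neq0\}}$) is a weak solution. Indeed, it lies
in $W^{2,2}_{\rm loc}(\Pi)$, so that $\cL\psi=\cL\Psi=0$ a.e.\ on
$\{\nabla\Psi=0\}$. For the converse, see Remark \ref{rem:1.2} (i).

The global theory of \eqref{eq:1} with $g\equiv0$ began with Fraenkel and
Berger \cite{FB}; the planar case is due to Norbury \cite{No}. For
nondecreasing $f$ of polynomial growth, they solve the equation with $f$
replaced by $\lambda f$, where $\lambda$ is an unknown Lagrange multiplier.
The problem in which $f$, $W$ and $k$ are all prescribed was later solved in
two main situations:

\smallskip
(i) $f$ is superlinear in the sense of Ambrosetti and Rabinowitz, the model
being $f(s)=s_+^p$ with $p>1$. See Ni \cite{Ni}, Ambrosetti and Mancini
\cite{AM}, and also \cite{Ya,VV}.

(ii) $f$ is bounded and nondecreasing, the model being the Heaviside function.
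See Ambrosetti and Struwe \cite{AS}.

\smallskip
\noindent
For rings with swirl, Abe \cite{A} treats $f\equiv0$ and $\Gamma(s)=cs_+^q$
with $q>1$. Other constructions leave part of the data free, or work near a
limiting configuration. In the vorticity method \cite{FT,T}, $W$ and $k$ are
Lagrange multipliers. Thin rings with general profiles are obtained in
\cite{CWWZ,CZ}, and smooth and swirling rings near the Hill--Norbury family in
\cite{RS}. For the Heaviside function, the branch issuing from Hill's vortex
has recently been continued to every flux in \cite{QZ}.

These works leave open the question of which triples $(f,W,k)$ admit a ring.
We answer it for all vorticity functions of polynomial growth. First let
$g\equiv0$, so that \eqref{eq:1} reads
\begin{equation}\label{eq:3}
 -\cL\psi=f(\psi-Wy-k)\quad\text{in }\Pi,\qquad\psi\in E,
\end{equation}
and consider the following conditions.
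\begin{enumerate}
 \item[(f1)] $f:\R\to\R$ is Borel measurable and $f(s)=0$ for $s\leq0$.
 \item[(f2)] There are $M,p>0$ such that $|f(s)|\leq M(1+s^p)$ for $s>0$.
 \item[(f3)] $F(s_0)>W^2/2$ for some $s_0>0$.
\end{enumerate}
We write $K$ for the closed convex cone of those $\psi\in E$ which are
nonnegative, even in $z$ and nonincreasing in $|z|$. We write $\underline f$
and $\overline f$ for the lower and upper semicontinuous envelopes of $f$.

\begin{theorem}\label{thm:1.1}
Let $N\geq2$, $W>0$, $k\geq0$, and let $f$ satisfy \emph{(f1)} and
\emph{(f2)}.

\emph{(i)} If \emph{(f3)} holds, then \eqref{eq:3} has a weak solution
$\psi\in K$ whose core is nonempty and bounded. It belongs to
$W^{2,s}_{\rm loc}(\Pi)$ for all $s<\infty$, and
$\underline f(\Psi)\leq-\cL\psi\leq\overline f(\Psi)$ a.e.\ in $\Pi$.

\emph{(ii)} If \emph{(f3)} fails, then $\psi\equiv0$ is the only weak
solution of \eqref{eq:3}.
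\end{theorem}

\begin{remark}\label{rem:1.2}
(i) The solution in Theorem \ref{thm:1.1} satisfies \eqref{eq:3} a.e.\ in the
whole of $\Pi$ if $f$ is continuous on $(0,\infty)$, since both sides vanish
a.e.\ on $\{\Psi=0\}$. The same is true if $f$ is nonnegative and lower
semicontinuous, since then $0\leq f(\Psi)\leq-\cL\psi=0$ a.e.\ on
$\{\nabla\Psi=0\}$.

(ii) The admissible speeds form the interval $0<W<(2\sup F)^{1/2}$, which
depends neither on $k$ nor on $N$. For example, it is $(0,\sqrt2)$ for
$f(s)=e^{-s}\one_{\{s>0\}}$ and $(0,2)$ for $f(s)=\sin s_+$.

(iii) Condition (f3) says that the Bernoulli function $-F$ can fall below its
value at infinity by more than the dynamic pressure $W^2/2$ of the oncoming
stream. It is the counterpart of the condition of Berestycki and Lions
\cite{BL} for scalar field equations.
\end{remark}

For rings with swirl we impose the following conditions.
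\begin{enumerate}
 \item[(g1)] $g\in C(\R)$, $g(s)=0$ for $s\leq0$, and
  $|g(s)|\leq Ms(1+s^p)$ for $s>0$.
 \item[(g2)] $g\not\equiv0$, and there is a $\mu>1$ such that
  $0\leq\mu G(s)\leq sg(s)$ for $s>0$.
\end{enumerate}

\begin{theorem}\label{thm:1.3}
Let $N=3$, $W>0$ and $k\geq0$.

\emph{(i)} Assume \emph{(f1)}, \emph{(f2)}, \emph{(g1)}, \emph{(g2)} and
$f\geq0$. Then \eqref{eq:1} has a weak solution $\psi\in K$ whose core is
nonempty and bounded. It belongs to $W^{2,s}_{\rm loc}(\Pi)$ for all
$s<\infty$, and
\begin{equation}\label{eq:4}
 \underline f(\Psi)\leq-\cL\psi-\frac{g(\Psi)}y\leq\overline f(\Psi)
 \quad\text{a.e.\ in }\Pi.
\end{equation}

\emph{(ii)} One cannot allow $\mu=1$ in \emph{(g2)}. Indeed, for $f\equiv0$,
$g(s)=\min\{s_+,1\}$ and $W>4$, the only weak solution is $\psi\equiv0$.
\end{theorem}

\begin{remark}\label{rem:1.4}
(i) Remark \ref{rem:1.2} (i) applies to this solution as well.

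(ii) The Ambrosetti--Rabinowitz condition would require $\mu>2$. Conditions
(g1) and (g2) hold for $\Gamma(s)=cs_+^q$ with $q\geq1$, and also for the
sublinear functions $\Gamma(s)=cs_+(1+s_+)^{q-1}$ with $1/2<q<1$.

(iii) Unlike Theorem \ref{thm:1.1}, Theorem \ref{thm:1.3} gives only a
sufficient condition. Neither theorem asserts that the core is connected.
\end{remark}

Let us relate these theorems to the works cited above. A nondecreasing
$f\not\equiv0$ has $\sup F=\infty$. Hence, by Theorem \ref{thm:1.1}, the
multiplier $\lambda>0$ in \cite{FB,No} can be prescribed arbitrarily, for the
whole class of functions considered there. The theorem covers situations (i)
and (ii) and all intermediate or irregular growths. It also covers vorticity
functions which decrease, oscillate or change sign. To our knowledge, no
necessary and sufficient condition was known before. Theorem \ref{thm:1.3}
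contains the existence assertion of \cite[Theorem 2.1]{A}. It also gives rings
with prescribed $W$ and $k$ for the functions $f$ and $\Gamma$ of \cite{T}.

The main difficulty in the proofs is that nothing in (f1)--(f3) bounds a
Palais--Smale sequence. As in \cite{JT}, we first solve nearby problems by the
monotonicity trick of Struwe and Jeanjean \cite{S,J}, a device used for vortex
rings in \cite{AS}. We then apply dilation identities to these solutions. The
identities bound $Z(\psi)$ and $\|\Psi_+\|$ but not $Y(\psi)$, so they do not
by themselves exclude very long vortices. The missing bound is Proposition
\ref{prop:3.3}, which is the new step. We show that, up to a bounded error,
the vorticity lies below the height $H=Y^\theta$ for some $\theta<1/2$, and
that the energy lies in a slab $|z|\leq CH$. The impulse $\int y\zeta$ is then
$O(Y^{1/2}H)=o(Y)$. On the other hand, a dilation identity shows that it
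equals $Y/W+O(1)$.

Section \ref{section:2} contains the weighted inequalities and the
construction of approximate solutions. Theorems \ref{thm:1.1} and
\ref{thm:1.3} are proved in Sections \ref{section:3} and \ref{section:4},
respectively. Regularity and decay are established in the Appendix.

\section{Variational setting}\label{section:2}

From now on (f1), (f2) and (g1) are in force, with $g\equiv0$ if $N\neq3$.
For $\psi\in E$, Hardy's inequality gives
\begin{equation}\label{eq:5}
 \int_0^\infty\frac{\psi^2}{y^2}\rd y\leq4\int_0^\infty\psi_y^2\rd y
 \quad\text{for a.e.\ }z.
\end{equation}
Conversely, any $\psi\in H^1_{\rm loc}(\Pi)$ with $\|\psi\|<\infty$ and
$\psi/y\in L^2(\Pi)$ belongs to $E$, as one sees by cutting off first in $y$
and then in $z$. On $\Omega$ we have $\psi>Wy$ and $0<\Psi\leq\psi$. Therefore
\begin{equation}\label{eq:6}
 y|f(\Psi)|+|g(\Psi)|+|F(\Psi)|\leq C(\psi+\psi^{p+1})\one_\Omega,\qquad
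 |G(\Psi)|\leq C(\psi^2+\psi^{p+2})\one_\Omega,
\end{equation}
where $C=C(W,M)$.

The first lemma is a multiplicative form of the inequalities in \cite{Fr} and
\cite[Section 2]{VV}, and the dyadic argument is that of \cite{VV}. It is
important for us that $Y$ and $Z$ appear separately.

\begin{lemma}\label{lem:2.1}
Let $\psi\in E$, $Y=Y(\psi)$ and $Z=Z(\psi)$.

\emph{(i)} For $2\leq s<\infty$,
\[
 \int_\Pi|\psi|^sy^{-2-m(s-2)/4}\leq C(N,s)\,Y(YZ)^{(s-2)/4}.
\]

\emph{(ii)} If $\beta\geq-2$ and $\alpha+\beta\geq0$, then
\begin{equation}\label{eq:7}
 \int_\Omega\psi^\alpha y^\beta
 \leq C(N,W,\alpha,\beta)\,Y(YZ)^{(\alpha+\beta)/(4-m)}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $D_j:=(2^j,2^{j+1})\times\R$ for $j\in\mathbf Z$, and set
\[
 Y_j:=\int_{D_j}\Big(\psi_y^2+\frac{\psi^2}{y^2}\Big),\qquad
 Z_j:=\int_{D_j}a\psi_z^2.
\]
The embedding $H^1(D_0)\subset L^s(D_0)$, applied to $\psi(y,z/t)$, gives
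$t\int_{D_0}|\psi|^s\leq C(tY_0+Z_0/t)^{s/2}$ for all $t>0$. If
$\psi\not\equiv0$ on $D_0$, we choose $t=(Z_0/Y_0)^{1/2}$ and obtain
$\int_{D_0}|\psi|^s\leq CY_0(Y_0Z_0)^{(s-2)/4}$. For the function
$\psi(2^jy,z)$ this inequality becomes
\[
 \int_{D_j}|\psi|^s\leq C\,2^{2j}Y_j\,(2^{mj}Y_jZ_j)^{(s-2)/4}.
\]
By \eqref{eq:5} we have $\sum_jY_j\leq5Y$, and clearly $Z_j\leq Z$. We divide
by $2^{j(2+m(s-2)/4)}$ and sum over $j$ to get (i).

(ii) Put $s:=2+4(\alpha+\beta)/(4-m)\geq2$. Then
$s-\alpha=2+\beta+m(s-2)/4\geq0$. Since $\psi>Wy$ on $\Omega$,
\begin{equation}\label{eq:8}
 \psi^\alpha y^\beta\leq W^{\alpha-s}\psi^sy^{-2-m(s-2)/4}
 \quad\text{on }\Omega,
\end{equation}
and (i) applies.
\end{proof}

By \eqref{eq:6} and \eqref{eq:7}, the functionals
\[
 I_\lambda(\psi):=\frac\lambda2\|\psi\|^2
 -\int_\Pi\Big(F(\Psi)+\frac{G(\Psi)}y\Big),\qquad I:=I_1,
\]
are finite on $E$. Moreover $y\zeta\in L^2(\Pi)$, so by \eqref{eq:5} the right
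side of \eqref{eq:2} is continuous in $\varphi\in E$.

\begin{lemma}\label{lem:2.2}
Let $\psi_n=\kappa_n+\rho_n$, where $(\kappa_n)$ is a bounded sequence in $K$
and $(\rho_n)$ converges in $E$. Let $\zeta_n$ be measurable functions with
$y|\zeta_n|\leq C(\psi_n+\psi_n^{p+1})\one_{\Omega(\psi_n)}$.

\emph{(i)} For each $\e>0$ there is a compact set $Q\subset\Pi$ such that
$\|y\zeta_n\|_{L^2(\Pi\setminus Q)}\leq\e$ for all $n$.

\emph{(ii)} If $\psi_n\rightharpoonup\psi$ weakly in $E$, then
$\int_\Pi\zeta_n(\psi_n-\psi)\to0$.
\end{lemma}

\begin{proof}
(i) It suffices to make $\int_{\Omega(\psi_n)\setminus Q}\psi_n^\alpha$
uniformly small for $\alpha=2$ and $\alpha=2p+2$. Let
$D:=[1/R,R]\times\R$. By \eqref{eq:7} with $\beta=\pm1$, the integral over
$\Omega(\psi_n)\setminus D$ is at most $C/R$. Fix $R$ large. On
$\Omega(\psi_n)\cap D$, \eqref{eq:8} gives
$\psi_n^\alpha\leq C_R(\kappa_n^s+|\rho_n|^s)$ for some $s>2$. The sequence
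$(\rho_n)$ converges in $L^s(D)$, so its integrals over $D\cap\{|z|>T\}$ tend
to zero uniformly as $T\to\infty$. Since $\kappa_n\in K$,
\[
 \kappa_n(y,z)^2\leq\frac1{2|z|}\int_\R\kappa_n(y,t)^2\rd t
 \leq\frac{y\,Y(\kappa_n)}{2|z|}\quad\text{a.e.}
\]
As $(\kappa_n)$ is bounded in $L^2(D)$, we get
$\int_{D\cap\{|z|>T\}}\kappa_n^s\leq C_RT^{-(s-2)/2}$. This proves (i).

(ii) By (i) and \eqref{eq:5}, the integral over $\Pi\setminus Q$ is $O(\e)$.
The sequence $(\zeta_n)$ is bounded in $L^2(Q)$, and $\psi_n\to\psi$ in
$L^2(Q)$ by Rellich's theorem. Hence the integral over $Q$ tends to zero.
\end{proof}

For a Lipschitz function $\varphi\geq0$ with compact support in $(0,\infty)$,
define
\[
 e(\varphi):=\int_0^\infty\Big(\frac12(\varphi')^2-F(\varphi-Wy-k)
 -\frac{G(\varphi-Wy-k)}y\Big)\rd y.
\]

\begin{lemma}\label{lem:2.3}
\emph{(i)} If $f$ is continuous, then $I_\lambda\in C^1(E,\R)$ and
\[
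 I_\lambda'(\psi)\varphi=\lambda\la\psi,\varphi\ra
 -\int_\Pi\Big(f(\Psi)+\frac{g(\Psi)}y\Big)\varphi.
\]

\emph{(ii)} There is an $r_0=r_0(N,W,M,p)>0$ such that
$I_\lambda(\psi)\geq\|\psi\|^2/4$ whenever $\lambda\geq1$ and
$\|\psi\|\leq r_0$.

\emph{(iii)} If $e(\varphi)<0$ for some $\varphi$, then $I(\psi_0)<0$ for some
Lipschitz function $\psi_0\in K$ with compact support in $\Pi$.
\end{lemma}

\begin{proof}
(i) The formula for the G\^ateaux derivative follows by dominated convergence,
using \eqref{eq:5}--\eqref{eq:7} for $|\psi|+|\varphi|$. Let $\psi_n\to\psi$
in $E$. By Sobolev's embedding, $yf(\Psi_n)+g(\Psi_n)$ converges to
$yf(\Psi)+g(\Psi)$ in $L^2_{\rm loc}(\Pi)$. By Lemma \ref{lem:2.2} (i) with
$\kappa_n=0$, it converges in $L^2(\Pi)$. Hence
$I_\lambda'(\psi_n)\to I_\lambda'(\psi)$ by \eqref{eq:5}.

(ii) By \eqref{eq:6} and \eqref{eq:7},
\[
 \int_\Pi\Big(|F(\Psi)|+\frac{|G(\Psi)|}y\Big)
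 \leq C\|\psi\|^2\big(\|\psi\|^{4/(4-m)}+\|\psi\|^{4(p+1)/(4-m)}\big).
\]

(iii) For $\psi_0(y,z):=\varphi(y)\min\{1,(L+1-|z|)_+\}$ we have
$I(\psi_0)=2Le(\varphi)+C$, with $C$ independent of $L$. Take $L$ large.
\end{proof}

Next we carry out the monotonicity trick of \cite{S,J} in the cone $K$.

\begin{proposition}\label{prop:2.4}
Let $f$ be continuous, and let $\psi_0\in K$ be Lipschitz with compact support
in $\Pi$. Suppose that $I_{\lambda_0}(\psi_0)<0$ for some $\lambda_0>1$. Then
for a.e.\ $\lambda\in(1,\lambda_0)$ the functional $I_\lambda$ has a critical
point $\psi\in K$ with
\[
 r_0^2/4\leq I_\lambda(\psi)\leq\max_{0\leq t\leq1}I_{\lambda_0}(t\psi_0).
\]
\end{proposition}

\begin{proof}
For $1\leq\lambda\leq\lambda_0$, set
\[
 c(\lambda):=\inf_{\gamma\in\cP}\max_{0\leq t\leq1}I_\lambda(\gamma(t)),\qquad
 \cP:=\{\gamma\in C([0,1],E)\mid\gamma(0)=0,\ \gamma(1)=\psi_0\}.
\]
The function $c$ is nondecreasing. By Lemma \ref{lem:2.3} (ii), it lies
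between the two bounds in the statement.

\medskip\noindent
{\bf Step 1:} {\sl The value $c(\lambda)$ is unchanged if only paths in $K$
are used.}
\medskip

Every path in $\cP$ is a uniform limit of polygonal paths in $\cP$ whose
vertices have compact support in $\Pi$. Such a polygonal path $\gamma$ is
continuous in $H^1_0(Q)$ for some rectangle $Q=(1/R,R)\times(-R,R)$, and on
this space $\|\cdot\|$ is equivalent to the usual norm. Let $\gamma^*(t)$ be
the Steiner symmetrization of $\gamma(t)_+$ in the variable $z$. Steiner
symmetrization is continuous on the nonnegative functions of $H^1(\R^2)$, by
Burchard's theorem \cite{B}. Hence $\gamma^*\in\cP$, and $\gamma^*$ takes its
values in $K$.

On each line $y=\text{const}$, the integral of $F(\Psi)+G(\Psi)/y$ is
unchanged, and that of $\psi_z^2$ does not increase. Rearrangement contracts
the $L^2$-distance between the restrictions to two such lines, so $Y$ does not
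increase either. Thus $I_\lambda(\gamma^*(t))\leq I_\lambda(\gamma(t))$.

\medskip\noindent
{\bf Step 2:} {\sl If $c$ is differentiable at $\lambda\in(1,\lambda_0)$, then
$I_\lambda$ has a critical point in $K$ at the level $c(\lambda)$.}
\medskip

Write $c=c(\lambda)$ and $c'=c'(\lambda)$. Let $\delta_n\downarrow0$ and
$\e_n:=(c'+2)\delta_n$. For large $n$, Step 1 provides a path $\gamma_n\in\cP$
in $K$ with
\[
 \max_tI_\lambda(\gamma_n(t))\leq\max_tI_{\lambda+\delta_n}(\gamma_n(t))
 \leq c+\e_n.
\]
If $I_\lambda(\gamma_n(t))\geq c-\delta_n$, subtraction shows that
$\gamma_n(t)$ belongs to
\[
 \Sigma:=\{\psi\in K\mid\|\psi\|^2\leq2c'+6\}.
\]
We claim that for large $n$ there is a $\psi_n\in E$ with
\[
 |I_\lambda(\psi_n)-c|\leq2\e_n,\qquad
 \operatorname{dist}(\psi_n,\Sigma)\leq2\sqrt{\e_n},\qquad
 \|I_\lambda'(\psi_n)\|<8\sqrt{\e_n}.
\]
Otherwise the quantitative deformation lemma \cite[Lemma 2.3]{W} gives a
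continuous map $\eta:E\to E$ which does not increase $I_\lambda$, fixes $0$
and $\psi_0$, and sends $\Sigma\cap\{I_\lambda\leq c+\e_n\}$ into
$\{I_\lambda\leq c-\e_n\}$. Then $\eta\circ\gamma_n\in\cP$ and
$I_\lambda\leq c-\delta_n$ on this path, which contradicts the definition of
$c$.

The sequence $(\psi_n)$ has the form required in Lemma \ref{lem:2.2}. Along a
subsequence, $\psi_n\rightharpoonup\psi\in K$. Since
$I_\lambda'(\psi_n)(\psi_n-\psi)\to0$, Lemma \ref{lem:2.2} (ii) yields
$\la\psi_n,\psi_n-\psi\ra\to0$. Hence $\psi_n\to\psi$ in $E$, which proves
Step 2. As a monotone function is differentiable a.e., the proposition
follows.
\end{proof}

\section{Proof of Theorem \ref{thm:1.1}}\label{section:3}

We keep the term $g$ in the propositions of this section, since they are used
again in Section \ref{section:4}. The first one is proved in the Appendix.

\begin{proposition}\label{prop:3.1}
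Let $\psi$ be a weak solution of \eqref{eq:1}. Then $\psi\geq0$ and
$\psi\in W^{2,s}_{\rm loc}(\Pi)$ for all $s<\infty$. The functions
$\psi,\psi_y,\psi_z$ extend continuously to $\overline\Pi$, with
$\psi=\psi_z=0$ on $\{y=0\}$. The core is bounded, and $\psi\to0$ as
$y+|z|\to\infty$.
\end{proposition}

In particular, $\Psi_+\in E$, and $\Psi_+(\cdot,z)$ vanishes at $y=0$ and for
large $y$. Let $\Omega_z:=\{y\mid(y,z)\in\Omega\}$. Then
$\int_{\Omega_z}\Psi_y\rd y=0$. Since $\psi_y=\Psi_y+W$, it follows that
\begin{equation}\label{eq:9}
 \int_{\Omega_z}\psi_y^2\rd y=\int_{\Omega_z}\Psi_y^2\rd y+W^2|\Omega_z|,
 \qquad \la\psi,\Psi_+\ra=\|\Psi_+\|^2.
\end{equation}

We now derive the identities which come from translation in $z$ and dilation
in $y$. The first is the conservation of the flow force, a Hamiltonian
identity in the sense of \cite{G}.

\begin{proposition}\label{prop:3.2}
Let $\psi$ be a weak solution of \eqref{eq:1}. Put $Y=Y(\psi)$, $Z=Z(\psi)$
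and $S:=\int_\Pi G(\Psi)/y$. Then, for a.e.\ $z\in\R$,
\begin{equation}\label{eq:10}
 \int_0^\infty\psi_y^2\rd y=\int_0^\infty a\psi_z^2\rd y
 +2\int_0^\infty\Big(F(\Psi)+\frac{G(\Psi)}y\Big)\rd y.
\end{equation}
Moreover,
\begin{align}
 I(\psi)&=Z,\label{eq:11}\\
 W\int_\Pi y\zeta&=Y-\frac{2-m}2Z-S,\label{eq:12}\\
 \|\Psi_+\|^2+\|\min\{\psi,k\}\|^2&=\frac{4-m}2Z+S.\label{eq:13}
\end{align}
\end{proposition}

\begin{proof}
We abbreviate $F=F(\Psi)$ and $G=G(\Psi)$. The chain rule for locally
Lipschitz functions gives
\[
 \zeta\psi_z=\partial_z(F+G/y),\qquad
 y\zeta\psi_y=\partial_y(yF+G)-F+Wy\zeta\quad\text{a.e.}
\]
We multiply $-\cL\psi=\zeta$ by $\psi_z$ and by $y\psi_y$, and use
$(ya)'=(1-m)a$. This gives, in the sense of distributions on $\Pi$,
\begin{equation}\label{eq:14}
 \partial_z\Big(\frac12\psi_y^2-\frac a2\psi_z^2-F-\frac Gy\Big)
 =\partial_y(\psi_y\psi_z)
\end{equation}
and
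\begin{equation}\label{eq:15}
 \partial_y\Big[y\Big(\frac12\psi_y^2-\frac a2\psi_z^2+F+\frac Gy\Big)\Big]
 +\partial_z(ya\psi_y\psi_z)
 =\frac12\psi_y^2-\frac{1-m}2a\psi_z^2+F-Wy\zeta.
\end{equation}
Choose $\chi_j\in C_0^\infty((1/j,2j))$ with $0\leq\chi_j\leq1$, $\chi_j=1$ on
$[2/j,j]$ and $|y\chi_j'|\leq C$.

Test \eqref{eq:14} with $\chi_j(y)\eta(z)$, where $\eta\in C_0^\infty(\R)$.
The term $\int\chi_j'\eta\psi_y\psi_z$ tends to zero. Indeed, the part with
$y<2/j$ does so because $\psi_y\psi_z$ is continuous on $\overline\Pi$ and
vanishes at $y=0$. The part with $y>j$ is at most $Cj^{m/2-1}\|\psi\|^2$, and
$m<2$. Hence the difference of the two sides of \eqref{eq:10} is constant in
$z$. It is integrable over $\R$, so it vanishes. Integration of \eqref{eq:10}
gives
\begin{equation}\label{eq:16}
 \int_\Pi F=\frac12(Y-Z)-S,
\end{equation}
which is \eqref{eq:11}.

Next, test \eqref{eq:15} with $\chi_j(y)\eta(z/R)$, where $\eta(0)=1$. Let
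$R\to\infty$ and then $j\to\infty$. The left side disappears, because
$\chi_jya\psi_y\psi_z$ is integrable, and so is the function in the inner
parentheses of \eqref{eq:15}. Thus
\[
 W\int_\Pi y\zeta=\frac12Y-\frac{1-m}2Z+\int_\Pi F.
\]
Together with \eqref{eq:16}, this is \eqref{eq:12}.

Finally, $\psi=\Psi_+ +\min\{\psi,k\}+Wy$ on $\Omega$, and $\zeta=0$ outside
$\Omega$. By \eqref{eq:2} and \eqref{eq:9},
\[
 Y+Z=\int_\Pi\zeta\psi=\|\Psi_+\|^2+\|\min\{\psi,k\}\|^2+W\int_\Pi y\zeta.
\]
Inserting \eqref{eq:12}, we obtain \eqref{eq:13}.
\end{proof}

We come to the main estimate.

\begin{proposition}\label{prop:3.3}
Let $\psi\in K$ be a weak solution of \eqref{eq:1} such that
\begin{equation}\label{eq:17}
 Z(\psi)+\|\Psi_+\|^2+\int_\Pi\frac{|G(\Psi)|}y\leq A.
\end{equation}
Then $Y(\psi)\leq C$, where $C$ depends only on $N,W,M,p$ and $A$.
\end{proposition}

\begin{proof}
All constants below depend only on $N,W,M,p$ and $A$. We may assume that
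$Y=Y(\psi)\geq1$. Since $m<2$, we can fix $\theta=\theta(N)$ with
\[
 \frac1{4-m}<\theta<\frac12.
\]
Put $H:=Y^\theta\geq1$.

\medskip\noindent
{\bf Step 1:} {\sl We have}
\begin{equation}\label{eq:18}
 \int_{\{y>H\}}\big(|F(\Psi)|+y|\zeta|\big)\leq C.
\end{equation}

For $\alpha\in\{1,p+1\}$ and $\beta\geq0$, \eqref{eq:7} and \eqref{eq:17} give
\[
 \int_{\Omega\cap\{y>H\}}\psi^\alpha
 \leq H^{-\beta}\int_\Omega\psi^\alpha y^\beta
 \leq C_\beta\,Y^{1+\frac{\alpha+\beta}{4-m}-\theta\beta}.
\]
The exponent is negative for large $\beta$, because $\theta>1/(4-m)$. Now
\eqref{eq:18} follows from \eqref{eq:6}.

\medskip\noindent
{\bf Step 2:} {\sl There is an $\ell$ with $0\leq\ell\leq CH$ such that}
\begin{equation}\label{eq:19}
 \int_{\{|z|>\ell\}}\psi_y^2\leq C.
\end{equation}

Choose $\sigma=\sigma(W,M)\in(0,1]$ so that $|F|\leq W^2/4$ on $[0,\sigma]$,
and let
\[
 B:=\Big\{z\in\R\ \Big|\ \max_{0\leq y\leq H}\Psi(y,z)>\sigma\Big\}.
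\]
Since $\psi\in K$, this set is an interval $(-\ell,\ell)$, possibly empty. For
$z\in B$, the Cauchy--Schwarz inequality and $\Psi_+(0,z)=0$ give
$\sigma^2\leq H\int_0^\infty(\partial_y\Psi_+)^2\rd y$. Integrating over $B$,
we find $2\ell\sigma^2\leq HA$.

For $z\notin B$, \eqref{eq:9} implies
\[
 \int_0^HF(\Psi)\rd y\leq\frac{W^2}4|\Omega_z|
 \leq\frac14\int_0^\infty\psi_y^2\rd y.
\]
We insert this in \eqref{eq:10} and obtain, for a.e.\ $z\notin B$,
\[
 \frac12\int_0^\infty\psi_y^2\rd y\leq\int_0^\infty a\psi_z^2\rd y
 +2\int_H^\infty|F(\Psi)|\rd y+2\int_0^\infty\frac{|G(\Psi)|}y\rd y.
\]
Integration in $z$, together with \eqref{eq:17} and \eqref{eq:18}, gives
\eqref{eq:19}.

\medskip\noindent
{\bf Step 3:} {\sl There is a $w\in E$ such that $0\leq w\leq Wy$, $w=Wy$ on
$\Omega\cap\{y\leq H\}$, and $\|w\|\leq CH$.}
\medskip

Let $\chi(y)$ equal $1$ for $y\leq H$ and $0$ for $y\geq2H$. Let $\eta(z)$
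equal $1$ for $|z|\leq\ell$ and $0$ for $|z|\geq\ell+H$. Both are continuous
and affine on the remaining intervals. Define
\[
 \phi:=\min\{\psi,Wy\},\qquad w_1:=\chi\eta Wy,\qquad
 w_2:=\chi(1-\eta)\phi,\qquad w:=w_1+w_2.
\]
Since $0\leq\phi\leq Wy$ and $\phi=Wy$ on $\Omega$, the first two properties
hold. By $\ell\leq CH$ and $H\geq1$,
\[
 Y(w_1)\leq CH(\ell+H)\leq CH^2,\qquad
 Z(w_1)\leq CH^{3-m}H^{-1}\leq CH^2.
\]
Next, $0\leq\phi\leq\psi$ and $|\phi_z|\leq|\psi_z|$. Also
$\phi_y^2\leq\psi_y^2+\psi^2/y^2$, because $\phi_y=W<\psi/y$ where
$\phi\neq\psi$. The function $w_2$ vanishes unless $|z|>\ell$ and $y<2H$. For
$y<2H$ we have
\[
 (\chi')^2+a(\eta')^2\leq H^{-2}(1+a)\leq Cy^{-2}.
\]
Therefore, by \eqref{eq:5}, \eqref{eq:17} and \eqref{eq:19},
\[
 \|w_2\|^2\leq C\int_{\{|z|>\ell\}}
 \Big(\psi_y^2+a\psi_z^2+\frac{\psi^2}{y^2}\Big)\leq C.
\]
Since $w/y\in L^2(\Pi)$, we have $w\in E$, and Step 3 is proved.

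\medskip\noindent
{\bf Step 4:} {\sl Conclusion.}
\medskip

We take $w$ as a test function in \eqref{eq:2}. By Steps 1 and 3,
\[
 W\int_\Pi y\zeta=\la\psi,w\ra+\int_{\{y>H\}}\zeta\,(Wy-w)
 \leq C(Y+A)^{1/2}H+C.
\]
By \eqref{eq:12} and \eqref{eq:17}, the left side is at least $Y-A$. Thus
$Y\leq CY^{1/2+\theta}$. Since $\theta<1/2$, this bounds $Y$.
\end{proof}

We now set up the approximation. Suppose that $e(\varphi)<0$ for some
$\varphi$, and let $\psi_0$ be given by Lemma \ref{lem:2.3} (iii). The
functions
\[
 f_n(s):=n\int_{s-1/n}^sf(t)\rd t
\]
are continuous, and they satisfy (f1) and (f2) with the same $M$ and $p$.
Their primitives $F_n$ converge to $F$ locally uniformly. Let $I_{n,\lambda}$
be the functional $I_\lambda$ with $F_n$ in place of $F$. Since $\psi_0$ is
bounded and has compact support in $\Pi$, there are $\lambda_0>1$ and $C_0$
such that, for all large $n$,
\[
 I_{n,\lambda_0}(\psi_0)<0,\qquad
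 \max_{0\leq t\leq1}I_{n,\lambda_0}(t\psi_0)\leq C_0.
\]
Proposition \ref{prop:2.4} gives $\lambda_n\in(1,1+1/n)$ and $\psi_n\in K$
with $r_0^2/4\leq I_{n,\lambda_n}(\psi_n)\leq C_0$ and
\begin{equation}\label{eq:20}
 -\cL\psi_n=\zeta_n
 :=\frac1{\lambda_n}\Big(f_n(\Psi_n)+\frac{g(\Psi_n)}y\Big).
\end{equation}
Thus $\psi_n$ solves \eqref{eq:1} for the pair $(f_n/\lambda_n,g/\lambda_n)$.
This pair satisfies (f1), (f2) and (g1) with constants independent of $n$, and
its functional is $I_{n,\lambda_n}/\lambda_n$. From \eqref{eq:11} and
\eqref{eq:13} we get
\begin{equation}\label{eq:21}
 \frac{r_0^2}8\leq Z(\psi_n)\leq C_0,\qquad
 \|(\Psi_n)_+\|^2\leq2C_0+S_n,\qquad
 S_n:=\frac1{\lambda_n}\int_\Pi\frac{G(\Psi_n)}y.
\end{equation}

\begin{proposition}\label{prop:3.4}
Suppose in addition that $G\geq0$ and that $(S_n)$ is bounded. Then a
subsequence of $(\psi_n)$ converges in $E$ to a weak solution $\psi\in K$ of
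\eqref{eq:1}. This solution satisfies \eqref{eq:4}, and its core is nonempty
and bounded.
\end{proposition}

\begin{proof}
By \eqref{eq:21} and Proposition \ref{prop:3.3}, $(\psi_n)$ is bounded in $E$.
We may assume that $\psi_n\rightharpoonup\psi\in K$. Lemma \ref{lem:2.2} (ii)
gives
\[
 \la\psi_n,\psi_n-\psi\ra=\int_\Pi\zeta_n(\psi_n-\psi)\to0.
\]
Hence $\psi_n\to\psi$ in $E$, and $\psi\not\equiv0$ by \eqref{eq:21}.

The sequence $(\zeta_n)$ is bounded in $L^s_{\rm loc}(\Pi)$ for every
$s<\infty$. By interior elliptic estimates, $\psi_n\to\psi$ in
$C^1_{\rm loc}(\Pi)$ and weakly in $W^{2,s}_{\rm loc}(\Pi)$. Consequently
$f_n(\Psi_n)$ is locally uniformly bounded, and it converges weakly in
$L^2_{\rm loc}(\Pi)$ to
\[
 \xi:=-\cL\psi-g(\Psi)/y.
\]
Passing to the limit in $f_n(\Psi_n)\nabla\Psi_n=\nabla(F_n(\Psi_n))$, we
obtain $\xi\nabla\Psi=\nabla(F(\Psi))=f(\Psi)\nabla\Psi$. Thus $\xi=f(\Psi)$
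a.e.\ on $\{\nabla\Psi\neq0\}$. On $\{\nabla\Psi=0\}$ we have $\cL\psi=0$
a.e. Hence \eqref{eq:2} holds for $\varphi\in C_0^\infty(\Pi)$, and by density
for all $\varphi\in E$.

At every point of $\Pi$,
\[
 \underline f(\Psi)\leq\liminf_{n\to\infty}f_n(\Psi_n)
 \leq\limsup_{n\to\infty}f_n(\Psi_n)\leq\overline f(\Psi).
\]
Fatou's lemma on measurable subsets of compact sets gives \eqref{eq:4}. The
core is bounded by Proposition \ref{prop:3.1}. It is nonempty, since otherwise
$\zeta\equiv0$ and $\psi\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.1}]
(i) Here $g\equiv0$, so $S_n=0$. By Propositions \ref{prop:3.1} and
\ref{prop:3.4}, it remains to find a $\varphi$ with $e(\varphi)<0$. For $T>2$,
let
\[
 \varphi_T(y):=s_0+k+Wy\quad\text{on }[2,T],\qquad
 \varphi_T:=0\quad\text{outside }(1,T+T^2),
\]
and let $\varphi_T$ be affine on $[1,2]$ and on $[T,T+T^2]$. Then
\[
 \int_T^\infty(\varphi_T')^2\rd y=\frac{(s_0+k+WT)^2}{T^2}=O(1)
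 \quad\text{as }T\to\infty.
\]
For $y\geq T$ we have $\varphi_T-Wy-k\leq s_0-W(y-T)$, so the integral of
$|F(\varphi_T-Wy-k)|$ over $[T,\infty)$ is also $O(1)$. Therefore
\[
 e(\varphi_T)=\Big(\frac{W^2}2-F(s_0)\Big)T+O(1),
\]
and this is negative for large $T$ by (f3).

(ii) Suppose that $2F\leq W^2$ on $\R$ and that $\psi\not\equiv0$ is a weak
solution. Then $\Omega$ is nonempty, open and bounded. We use a change of
unknown familiar from the theory of Modica's gradient bound \cite{M}. For
$V>W$, set
\[
 \Theta(s):=\int_0^s\frac{\rd t}{\sqrt{V^2-2F(t)}},\qquad h:=\Theta(\Psi)+y.
\]
Then $\Theta\in C^{1,1}_{\rm loc}(\R)$, $\Theta''=f\,(\Theta')^3$ a.e., and
$\Theta(s)=s/V$ for $s\leq0$. The function $h$ is continuous on $\overline\Pi$
and lies in $W^{2,s}_{\rm loc}(\Pi)$. Writing $\Theta'$ for $\Theta'(\Psi)$,
we have $\Theta'\Psi_y=h_y-1$ and $\Theta'\Psi_z=h_z$. Hence
\[
 \cL h=-\zeta\Theta'+\zeta(\Theta')^3(\Psi_y^2+a\Psi_z^2)
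 =\zeta\Theta'\big((h_y-2)h_y+ah_z^2\big)\quad\text{a.e.\ in }\Pi.
\]
So $h$ solves a linear equation $\cL h=b\cdot\nabla h$ with
$b\in L^\infty_{\rm loc}(\Pi)$.

Let $Q_T:=[0,T]\times[-T,T]$, with $T$ so large that
$\Omega\subset(0,T)\times(-T,T)$. By the strong maximum principle
\cite[Theorem 9.6]{GT}, the maximum of $h$ over $Q_T$ is attained on
$\partial Q_T$. Outside $\Omega$, and in particular on $\partial Q_T$, we have
$Vh=\psi+(V-W)y-k$. It follows that
\[
 \psi\leq\max_{\partial Q_T}\psi+(V-W)T\quad\text{in }Q_T\setminus\Omega.
\]
Let $V\downarrow W$ and then $T\to\infty$. By Proposition \ref{prop:3.1}, we
get $\psi\leq0$ in $\Pi\setminus\Omega$. But $\Omega$ has a boundary point in
$\Pi$, and at this point $\psi=Wy+k>0$. This contradiction proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:1.3}}\label{section:4}

In this section $N=3$. To apply Proposition \ref{prop:3.4}, we need a function
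$\varphi$ with $e(\varphi)<0$ and a bound for the numbers $S_n$ in
\eqref{eq:21}. Both rest on the inequality $\mu>1$.

\begin{lemma}\label{lem:4.1}
Assume \emph{(g2)} and $f\geq0$.

\emph{(i)} There is a $\varphi$ with $e(\varphi)<0$.

\emph{(ii)} For the solutions $\psi_n$ of \eqref{eq:20}, we have
$0\leq S_n\leq2C_0/(\mu-1)$.
\end{lemma}

\begin{proof}
(i) By (g2), the function $G(s)/s^\mu$ is nonnegative and nondecreasing on
$(0,\infty)$, and it is not identically zero. Hence there is a $c>0$ with
$G(s)\geq cs^\mu$ for large $s$. Fix a nonnegative
$\varphi_1\in C_0^\infty((0,\infty))$ with $\varphi_1=2W+2$ on $[1,2]$, and
put $\varphi_T(y):=T\varphi_1(y/T)$. For $T\geq k$ we have
$\varphi_T-Wy-k\geq T$ on $[T,2T]$. Since $F,G\geq0$, for large $T$ we get
\[
 e(\varphi_T)\leq\frac T2\int_0^\infty(\varphi_1')^2\rd y-cT^\mu\log2<0.
\]

(ii) Since $f_n\geq0$, \eqref{eq:9}, \eqref{eq:20} and (g2) give
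\[
 \|(\Psi_n)_+\|^2=\int_\Pi\zeta_n(\Psi_n)_+
 \geq\frac1{\lambda_n}\int_\Pi\frac{\Psi_ng(\Psi_n)}y\geq\mu S_n\geq0.
\]
By \eqref{eq:21}, it follows that $\mu S_n\leq2C_0+S_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.3}]
Assertion (i) follows from Lemma \ref{lem:4.1} and Propositions
\ref{prop:3.1} and \ref{prop:3.4}.

For (ii), the function $g(s)=\min\{s_+,1\}$ satisfies (g1). It is
nondecreasing, so $0\leq G(s)\leq sg(s)$, which is (g2) with $\mu=1$. Let
$\psi$ be a weak solution with $f\equiv0$. Since $\psi/y>W$ on $\Omega$,
\eqref{eq:5} yields
\[
 \|\psi\|^2=\int_\Pi\zeta\psi\leq\int_\Omega\frac\psi y
 \leq\frac1W\int_\Pi\frac{\psi^2}{y^2}\leq\frac4W\|\psi\|^2.
\]
Hence $\psi\equiv0$ when $W>4$.
\end{proof}

\appendix

\section{Regularity and decay}\label{section:A}

For $N\geq3$ we use the classical passage to $\R^{N+2}$; for $N=3$ see
\cite{Ni,AF}.

\begin{proof}[Proof of Proposition \ref{prop:3.1}]
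Since $\zeta=0$ where $\psi\leq0$, testing \eqref{eq:2} with $\min\{\psi,0\}$
gives $\psi\geq0$. By \eqref{eq:6} and Sobolev's embedding,
$\zeta\in L^s_{\rm loc}(\Pi)$ for all $s<\infty$. Hence
$\psi\in W^{2,s}_{\rm loc}(\Pi)$.

\medskip\noindent
{\bf Case 1:} {\sl $N=2$.}
\medskip

Here $\cL=\Delta$ and $g\equiv0$. By (f2) and \eqref{eq:7}, $\zeta\in L^s(\Pi)$
for $1\leq s<\infty$. Extend $\psi$ and $\zeta$ to $\R^2$ as odd functions of
$y$. Then $-\Delta\psi=\zeta$ in $\R^2$, so $\psi\in C^1(\R^2)$, and
$\psi=\psi_z=0$ on $\{y=0\}$. Interior estimates give
\[
 \sup_{B_1(X)}|\nabla\psi|
 \leq C\big(\|\nabla\psi\|_{L^2(B_2(X))}+\|\zeta\|_{L^3(B_2(X))}\big)\to0
 \quad\text{as }|X|\to\infty.
\]
The quotient $\psi/y$ is the mean of $\psi_y(\cdot,z)$ over $(0,y)$, so it
also tends to zero at infinity. Thus $\Omega\subset\{\psi/y>W\}$ is bounded.

Now $\zeta$ has compact support and mean zero. Its logarithmic potential is
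odd in $y$, is $O(|X|^{-1})$ at infinity, and has gradient in $L^2(\R^2)$. The
difference between $\psi$ and this potential is an odd harmonic function with
gradient in $L^2(\R^2)$, hence zero. Therefore $\psi\to0$ at infinity.

\medskip\noindent
{\bf Case 2:} {\sl $N\geq3$.}
\medskip

Write $X=(X',z)\in\R^{N+1}\times\R$, $r=|X'|$ and $y=r^{N-1}/(N-1)$, and
regard $v:=\psi/y$ as a function of $X$. For $\psi\in C_0^\infty(\Pi)$, an
integration by parts in $y$ gives
\[
 \|\psi\|^2=\int_\Pi y^2(v_y^2+av_z^2)
 =\frac1{(N-1)^2|S^N|}\int_{\R^{N+2}}|\nabla v|^2\rd X.
\]
By density this holds on $E$. So
$v\in D^{1,2}(\R^{N+2})\subset L^{2+4/N}(\R^{N+2})$. Away from the axis
$\{X'=0\}$, equation \eqref{eq:2} becomes
\begin{equation}\label{eq:22}
 -\Delta v=(N-1)r^{N-3}\zeta=bv,\qquad
 |b|\leq Cr^{N-3}(1+\psi^p)\one_\Omega,
\end{equation}
where the bound for $b$ comes from \eqref{eq:6}. For functions of $(y,z)$, the
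measure $\rd X$ is a constant multiple of $r^2\rd y\rd z$. Hence \eqref{eq:7}
shows that $b\in L^s(\R^{N+2})$ for $1\leq s<\infty$. In particular, $bv$
belongs to the dual of $D^{1,2}(\R^{N+2})$. The axis has zero capacity, so
\eqref{eq:22} holds in all of $\R^{N+2}$.

Since $b\in L^s$ for some $s>(N+2)/2$, the local boundedness theorem of
De~Giorgi and Moser \cite[Theorem 4.1]{HL} gives
\[
 \sup_{B_1(X)}v\leq C\|v\|_{L^2(B_2(X))},
\]
with $C$ independent of $X$. Thus $v$ is bounded and tends to zero at
infinity, and $\Omega\subset\{v>W\}$ is bounded. It follows that $bv$ is
bounded and has compact support. Hence $v$ is its Newtonian potential, so
$v\in C^1(\R^{N+2})$ and $v=O(|X|^{-N})$. The remaining assertions follow from
\[
 \psi=yv=O(|X|^{-1}),\qquad\psi_y=v+\frac{r}{N-1}v_r,\qquad\psi_z=yv_z.
 \qedhere
\]
\end{proof}

\end{document}
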